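# A short proof that dp-small ordered fields are real closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guingona proved that VC-minimality, convex orderability, dp-smallness and real closedness are equivalent for ordered fields. We give a short, self-contained proof of the hard implication, that dp-small ordered fields are real closed. In a dp-small ordered field $F$, infinitely many pairwise disjoint definable subsets of $F^n$ cannot all meet every cell of a grid. But repeated squaring in a proper extension of odd degree produces such a family. The proof needs no tame topology, dp-rank, inverse function theorem or henselianity.

## 1. Introduction

Let $T$ be a complete theory with monster model $\mathcal U$. "Definable" means definable with parameters, and $\mathbb N=\{0,1,2,\dots\}$. In the following definitions, $x$ is a single variable.

- $T$ is **VC-minimal** (Adler) if there is a set of formulas $\psi(x;y)$ such that any two of their instances define nested or disjoint sets, and every definable subset of $\mathcal U$ is a Boolean combination of instances.
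- $T$ is **convexly orderable** [4] if $\mathcal U$ has a linear order, not necessarily definable, such that for each formula $\psi(x;y)$ there is $N$ for which every set $\psi(\mathcal U;b)$ is a union of at most $N$ convex sets. Any other model can be used in place of $\mathcal U$ [4, Proposition 2.3].
- $T$ is **dp-small** [3] if there are no formulas $\varphi_i(x)$ with parameters, formula $\psi(x;y)$, tuples $b_j$ and elements $a_{ij}$ of $\mathcal U$ such that, for all $i,j,i',j'\in\mathbb N$,
$$
\varphi_{i'}(a_{ij})\iff i'=i,\qquad \psi(a_{ij};b_{j'})\iff j'=j. \tag{$*$}
$$

**Theorem** (Guingona [3, Theorem 1.7]). *Let $F$ be an ordered field and $T=\mathrm{Th}(F;+,\cdot,<)$. The following are equivalent.*

1. *$T$ is VC-minimal.*
2. *$T$ is convexly orderable.*
3. *$T$ is dp-small.*
4. *$F$ is real closed.*

The substance of the theorem is (3) ⇒ (4).

### Previous proofs

I know of three routes to this implication.

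**Guingona** [3] adapts the proof by Macpherson, Marker and Steinhorn [9] that weakly o-minimal ordered fields are real closed. He starts from results of Goodrick [2] and Simon [10] on definable functions and sets in one variable, and extends them to several variables. He proves an open mapping statement for polynomial maps with nonzero Jacobian, and deduces that $F$ is closed in its real closure. Finally, he applies this to residue fields to show that the natural valuation is henselian with real closed residue field.

**Jahnke, Simon and Walsberg** [5] prove that dp-minimal valued fields are henselian. Together with divisibility of the value group, this is the shortest earlier route that I know. It obtains the open mapping statement from Simon's theorem that sets of full dp-rank have interior [10, 11]. It still needs the Jacobian argument and the passage to residue fields of coarsenings. It also uses Shelah's theorem on externally definable sets.

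**Johnson** [6, 8] proves that every infinite dp-small field is algebraically closed or real closed. He derives this from his construction of a canonical topology and his classification of dp-minimal fields.

The last two routes establish more general results, which are not reproved here.

### What is new

The contribution is a direct proof of (3) ⇒ (4) that uses none of this machinery. Its only inputs are compactness, the Chinese remainder theorem, the binomial theorem and elementary field theory. There are two new steps.

- **A grid lemma** (Lemma 3) carries dp-smallness from $F$ to $F^n$. It is phrased in terms of finite transversals, which makes the induction on $n$ immediate.
- **An explicit family of definable sets** (Section 3) violates the grid lemma whenever $F$ has a proper extension of odd degree. Its members only need to come close to the grid points. So a first-order binomial expansion replaces both the open mapping argument and the proof of henselianity.

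Lemmas 1 and 2 adapt arguments of Flenner and Guingona [1, Section 3]; see also [3, Theorem 1.6]. Both are proved in full below. The device of squaring an element that is near $1$ at one place and near $-1$ at another is one I know from Johnson's work on henselianity [6, 7].

## 2. Three lemmas

In Sections 2 and 3, $F$ is an ordered field with dp-small theory. Being real closed is a first-order property, so we take $F$ to be the monster model. Only $\aleph_1$-saturation is used.

**Lemma 1.** *Let $C$ be a nonempty initial segment of $F$, not necessarily definable, with no largest element. There are no pairwise disjoint definable sets $Y_0,Y_1,\ldots\subseteq F$ such that every $Y_i\cap C$ is cofinal in $C$.*

*Proof.* Suppose there are. For each $N$ we can choose $c_0<\dots<c_N$ in $C$ so that every interval $(c_j,c_{j+1})$ meets each of $Y_0,\dots,Y_N$. By saturation, there is an infinite sequence $c_0<c_1<\cdots$ in $F$ such that every $(c_j,c_{j+1})$ meets every $Y_i$. The formulas $x\in Y_i$ and $c_j<x<c_{j+1}$ then give $(*)$. ∎

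**Lemma 2.** *For every integer $\ell\ge2$, every positive element of $F$ has a positive $\ell$-th root.*

*Proof.* Suppose that $a>0$ has none. The definable sets
$$Y_k=\{(ay^\ell)^{\ell^k}:y>0\}\qquad(k\in\mathbb N)$$
are cofinal in $F$. If $Y_k$ met $Y_{k+j}$ with $j\geq1$, then $ay^\ell=(az^\ell)^{\ell^j}$ for some $y,z>0$, and $a$ would have a positive $\ell$-th root. So the $Y_k$ are pairwise disjoint, contradicting Lemma 1 with $C=F$. ∎

For $m\in\mathbb N^n$, let $Q_m=m+(-\tfrac12,\tfrac12)^n\subseteq F^n$. Call a set $X\subseteq F^n$ **spread** if it is definable and meets $Q_m$ for every $m\in\mathbb N^n$.

**Lemma 3 (grid lemma).** *For every countable family $\mathcal X$ of spread subsets of $F^n$, some finite set meets every member of $\mathcal X$. In particular, there is no infinite family of pairwise disjoint spread sets.*

*Proof.* **The case $n=1$.** Let $C=\{x\in F:x<j\text{ for some }j\in\mathbb N\}$. In the Boolean algebra of definable subsets of $F$, let $\mathcal I$ be the ideal of sets $Y$ such that $Y\cap C$ is not cofinal in $C$.

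The quotient by $\mathcal I$ is finite. Otherwise, like every infinite Boolean algebra, it would contain an infinite sequence of pairwise disjoint nonzero elements. If $Y_0,Y_1,\dots$ represented these, the sets $Y_i\setminus\bigcup_{j<i}Y_j$ would contradict Lemma 1.

Let $E_1,\dots,E_r$ represent the atoms of the quotient. A spread set is not in $\mathcal I$, so it contains some $E_i$ modulo $\mathcal I$. For fixed $i$, the members of $\mathcal X$ that contain $E_i$ modulo $\mathcal I$ have the finite intersection property. By saturation they have a common point $s_i$. The set $\{s_1,\dots,s_r\}$ is as required.

**The case $n>1$.** For $X\in\mathcal X$ and $m\in\mathbb N^{n-1}$, the set
$$\{x\in F:(x,y)\in X\text{ for some }y\in Q_m\}$$
is spread in $F$. There are countably many such sets, so some finite $S\subseteq F$ meets them all. This says exactly that, for each $X\in\mathcal X$, the definable set
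$$X'=\{y\in F^{n-1}:(s,y)\in X\text{ for some }s\in S\}$$
is spread in $F^{n-1}$. By induction, some finite $S'\subseteq F^{n-1}$ meets every $X'$. Then $S\times S'$ meets every $X\in\mathcal X$. ∎

## 3. Proof of (3) ⇒ (4)

By Lemma 2, positive elements of $F$ are squares. So if $F$ is not real closed, there is a monic irreducible $p\in F[t]$ of odd degree $n>1$. We use $p$ to construct infinitely many pairwise disjoint spread subsets of $F^n$.

Let $\mathcal O$ be the ring of elements of $F$ that are bounded in absolute value by a natural number. The standard part map $\mathcal O\to\mathbb R$ is a ring homomorphism whose kernel consists of the infinitesimals. It is onto by saturation.

### Step 1. An approximate square root of 1

After translating the variable, we may assume that
$$p=t^n+c_2t^{n-2}+\dots+c_n.$$
Here $c_n\ne0$, since $p$ is irreducible. By Lemma 2, $c=\max_i|c_i|^{1/i}$ is a positive element of $F$. Replacing $p(t)$ by $c^{-n}p(ct)$, we may assume that $\max_i|c_i|=1$.

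Let $\bar p\in\mathbb R[t]$ be the standard part of $p$. It has odd degree, so it has a real root $r$. If $\bar p$ were $(t-r)^n$, the vanishing of the coefficient of $t^{n-1}$ would give $\bar p=t^n$, whereas some $c_i$ is $\pm1$. Hence $\bar p=gh$ with $g,h\in\mathbb R[t]$ nonconstant and coprime: take $g$ to be the largest power of $t-r$ dividing $\bar p$.

Let $K$ be the field $F[t]/(p)$, and let $A$ be its subring $\mathcal O[t]/(p)$. Using the basis $1,t,\dots,t^{n-1}$, we identify $K$ with $F^n$ and $A$ with $\mathcal O^n$. Multiplication in $K$ is then definable in $F$. Taking standard parts of coordinates gives a surjective ring homomorphism
$$A\longrightarrow \mathbb R[t]/(\bar p)\;\cong\;\mathbb R[t]/(g)\times\mathbb R[t]/(h),\qquad a\longmapsto\bar a.$$
Choose $u\in A$ with $\bar u=(1,-1)$. Then
$$\bar u^2=1\qquad\text{and}\qquad\bar u\neq\pm1. \tag{a}$$

The coordinates of $u^2-1$ are infinitesimal. They are not all zero, since $K$ is a field and $u\ne\pm1$. Let $\varepsilon$ be the square root of the largest of their absolute values. Then $\varepsilon$ is a positive infinitesimal of $F$, and
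$$u^2\equiv1\pmod{\varepsilon^2A}. \tag{b}$$

### Step 2. The sets

Let $B=\{1+w:w\in[0,\sqrt\varepsilon\,]^n\}\subseteq A$, where $1$ is the identity of $K$. This set is definable, and $\bar y=1$ for every $y\in B$. For $k\ge1$, consider the definable set
$$X_k=\left\{\frac{(uy)^{2^k}-1}{\varepsilon}\;:\;y\in B\right\}\subseteq K=F^n .$$

**Each $X_k$ is spread.** Given $m\in\mathbb N^n\subseteq A$, put $y=1+2^{-k}\varepsilon m$. Since $\sqrt\varepsilon$ is infinitesimal, $y\in B$. By (b) and the binomial theorem,
$$(uy)^{2^k}\equiv y^{2^k}\equiv 1+\varepsilon m\pmod{\varepsilon^2A}.$$
So $X_k$ contains a point of $m+\varepsilon A$, which is a subset of $Q_m$.

**The $X_k$ are pairwise disjoint.** Suppose that $X_k$ meets $X_{k+j}$, where $j\ge1$. Then $(uy)^{2^k}=(uz)^{2^{k+j}}$ for some $y,z\in B$. Since $F$ is ordered and $[K:F]$ is odd, $K$ contains no square root of $-1$. Its only roots of unity of $2$-power order are therefore $\pm1$, and so
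$$uy=\pm(uz)^{2^j}.$$
Applying $a\mapsto\bar a$ gives $\bar u=\pm\bar u^{2^j}=\pm1$, contrary to (a).

The family $(X_k)_{k\geq 1}$ contradicts Lemma 3. Hence $F$ is real closed. ∎

## 4. The remaining implications

These are known and routine. We include them to complete the theorem.

**(4) ⇒ (1).** By Tarski's quantifier elimination, every definable subset of a real closed field is a Boolean combination of instances of $x<y$ and $x\le y$. Any two such instances define nested sets.

**(1) ⇒ (2).** Every VC-minimal theory, in any language, is convexly orderable. This is a general result of Guingona and Laskowski [4, Theorem 2.4].

**(2) ⇒ (3).** This is [3, Proposition 1.5]; here is a proof. Fix an order on $\mathcal U$ witnessing convex orderability, and suppose that $(*)$ holds. Choose $N$ so that every instance of $\psi$ defines a union of at most $N$ convex sets. Each instance then changes truth value at most $2N$ times along the order.

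Partition $\mathcal U$ into finitely many convex pieces on each of which $\varphi_0,\dots,\varphi_{2N}$ have constant truth values. By the pigeonhole principle, there are $j\ne j'$ such that, for every $i\le 2N$, the elements $a_{ij}$ and $a_{ij'}$ lie in the same piece $P_i$. By $(*)$, the pieces $P_0,\dots,P_{2N}$ are distinct, and $\psi(x;b_j)$ changes truth value inside each of them. This gives $2N+1$ changes, a contradiction. ∎

## References

1. J. Flenner and V. Guingona, *Convexly orderable groups and valued fields*, J. Symb. Log. 79 (2014), 154–170. arXiv:1210.0404.
2. J. Goodrick, *A monotonicity theorem for dp-minimal densely ordered groups*, J. Symb. Log. 75 (2010), 221–238.
3. V. Guingona, *On VC-minimal fields and dp-smallness*, Arch. Math. Logic 53 (2014), 503–517. arXiv:1307.8004.
4. V. Guingona and M. C. Laskowski, *On VC-minimal theories and variants*, Arch. Math. Logic 52 (2013), 743–758. arXiv:1110.4274.
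5. F. Jahnke, P. Simon and E. Walsberg, *Dp-minimal valued fields*, J. Symb. Log. 82 (2017), 151–165. arXiv:1507.03911.
6. W. Johnson, *On dp-minimal fields*, arXiv:1507.02745.
7. W. Johnson, *Dp-finite fields II: the canonical topology and its relation to henselianity*, arXiv:1910.05932.
8. W. Johnson, *The classification of dp-minimal and dp-small fields*, J. Eur. Math. Soc. 25 (2023), 467–513.
9. D. Macpherson, D. Marker and C. Steinhorn, *Weakly o-minimal structures and real closed fields*, Trans. Amer. Math. Soc. 352 (2000), 5435–5483.
10. P. Simon, *On dp-minimal ordered structures*, J. Symb. Log. 76 (2011), 448–460.
11. P. Simon, *Dp-minimality: invariant types and dp-rank*, J. Symb. Log. 79 (2014), 1025–1045.

Statement numbers in [1], [3] and [4] refer to the arXiv versions.
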